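# Sub-diffusive behavior on chaotic saddles of the Standard Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmero, Díaz, Caldas and Sokolov proposed, on numerical grounds, that stickiness turns the Standard Map into a Continuous Time Random Walk with Mittag-Leffler eigenvalues. We prove such a description for a dense set of large kick strengths, on the orbits that never leave a region containing a parabolic periodic orbit. Let the initial conditions be spread uniformly over the surviving points of a line, a set of dimension δ. If δ < 2/7, the momentum converges to the process of the Fractional Diffusion Equation with exponent α = 7δ − 1, and every fixed diffusion mode has a Mittag-Leffler eigenvalue. At each of these kick strengths, α can be placed in any subinterval of (0,1). If δ > 2/7, diffusion is normal. A singular ensemble is necessary: no fixed ensemble with a density has the sub-diffusive limit, at any kick strength.

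## 1 Introduction

A walker that waits between jumps for a time of infinite mean spreads more slowly than a Brownian particle. This is the Continuous Time Random Walk (CTRW) [1]. If the waiting times have a tail $t^{-\alpha}$ with $0<\alpha<1$, its scaling limit obeys the Fractional Diffusion Equation (FDE) [2]. Such behavior is known for intermittent interval maps [3] and, at intermediate times, for cellular flows with noise [4].

Hamiltonian maps also trap orbits for long times, a phenomenon called *stickiness*. In the Standard Map it is usually associated with power-law correlations and super-diffusion [5,6], and the evidence is mostly numerical. Positive metric entropy at large kick strength was proved only recently [7,8], and those theorems give no transport law.

Palmero, Díaz, Caldas and Sokolov [9] argued that stickiness also produces sub-diffusion. At $k=1.46$ they assumed a CTRW model, computed one eigenvalue of an Ulam matrix [10] at nine time lags, and fitted a Mittag-Leffler function with $\alpha\approx0.25$.

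Here the CTRW is derived from the map. We obtain the full scaling limit, the Mittag-Leffler law for all modes, and an exact exponent. The orbits are those that survive in an open version of the map, and the ensemble is the uniform one on the survivors, so no waiting-time law is put in by hand. A stay of length $n$ near a parabolic orbit stretches an interval by a factor of order $n^7$. On a set of dimension $\delta$ this stay has probability of order $n^{-7\delta}$, which gives $\alpha=7\delta-1$. To our knowledge, this is the first proof of sub-diffusion caused by stickiness in the Standard Map.

The closest earlier idea is that of Aaronson, Denker and Urbański [11]: for a parabolic rational map, the dimension decides whether the natural invariant measure is finite. Horseshoes with one neutral direction are treated in [12], and a neutral point of an area-preserving map in [13]. Our coding is the anti-integrable one [14], and our parameter selection adapts Duarte's use of thick Cantor sets [15]. The link between uniform ensembles and conformal measures is known for conformal systems [16].

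Sec. 2 states the theorem and builds the region. Sec. 3 excludes ensembles with a density and identifies the uniform ensemble. Sec. 4 proves the CTRW limit, and Sec. 5 treats the eigenvalues and the range of the exponent. Sec. 6 concludes. Two lemmas are proved in the Appendices.

## 2 Standard Map

We use the convention of [9],

$$T:\quad p_{n+1}=p_n+k\sin q_n,\qquad q_{n+1}=q_n+p_{n+1}+\pi \pmod{2\pi}.\tag{1}$$

Regions lie on the torus, while displacements $p_n-p_0$ are measured in $\mathbb R$.

Given a closed region $R$ and a circle $\ell=\{q=\text{const}\}$, let $K$ be the set of points of $\ell$ whose forward orbit stays in $R$. Let $K_\varepsilon$ be its $\varepsilon$-neighborhood in $\ell$. A *uniform ensemble* on $K$ is any weak limit point, as $\varepsilon\to0$, of normalized length on $K_\varepsilon$.

Let $\mathcal B$ be a standard Brownian motion. Let $\mathcal T$ be the inverse of an independent stable subordinator with Laplace exponent $\lambda^\alpha$. The process $\sqrt{2D}\,\mathcal B(\mathcal T(t))$ is the scaling limit of the CTRW [2]. Its density solves $\partial_t^\alpha\rho=D\,\partial_x^2\rho$. Its characteristic function is $E_\alpha(-D\theta^2t^\alpha)$, where $E_\alpha(z)=\sum_{j\ge0}z^j/\Gamma(1+\alpha j)$.

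**Theorem.** *There are $k_*$ and a dense set $\mathcal K\subset[k_*,\infty)$ with the following property. For each $k\in\mathcal K$ and each nonempty open interval $\mathcal I\subset(0,1)$, there are a finite union $R$ of curvilinear quadrilaterals and a circle $\ell$ such that $K$ has a box dimension $\delta$ with*

$$\alpha:=7\delta-1\in\mathcal I.$$

*There is $D>0$ such that, for every uniform ensemble on $K$:*

1. *$n^{-\alpha/2}(p_{\lfloor nt\rfloor}-p_0)$ converges in law, locally uniformly in $t$, to $\sqrt{2D}\,\mathcal B(\mathcal T(t))$.*
2. *$\langle(p_n-p_0)^2\rangle\sim 2Dn^\alpha/\Gamma(1+\alpha)$.*
3. *The Ulam matrix on $L$ momentum bands, defined in Sec. 5, has eigenvalues with $\lambda_l(\lfloor tL^{2/\alpha}\rfloor)\to E_\alpha(-Dl^2t^\alpha)$ as $L\to\infty$, for all fixed $l$ and $t$.*

*The same construction gives regions with $\delta>2/7$, and for these the momentum diffuses normally.*

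From now on $k$ is large, except in Proposition 1.

### Blocks

The angles satisfy

$$q_{n+1}+q_{n-1}\equiv G(q_n)\pmod{2\pi},\qquad G(q)=2q+k\sin q.\tag{2}$$

For $i=-1,0,1$ put

$$H_i=\{|q-i\pi|\le\arccos\tfrac1{20}\},\qquad H_i'=\{|q-i\pi|\le\arccos\tfrac1{10}\}.$$

A *symbol* is a pair $(i,c)$, with $c\in\mathbb Z$, such that $G(H_i)\supset2\pi c+[-12,12]$. A *word* $w$ is a list of $N-1\ge0$ symbols. Given $q_0,q_N\in[-6,6]$, consider

$$q_{n+1}+q_{n-1}=G(q_n)-2\pi c_n,\qquad q_n\in H_{i_n},\quad 0<n<N.$$

Since $|G'|\ge k/21$ on $H_i$, the contraction principle gives exactly one solution. We call it a *block*.

The Jacobian of this system is tridiagonal, with diagonal $G'(q_n)$ and off-diagonal entries $-1$. Call its determinant $\Delta_w$, with $\Delta_w=1$ for the empty word. The entries of its inverse are at most $(C/k)^{1+|n-n'|}$ in modulus. Hence the following are $O(1/k)$, uniformly in $w$:

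- the first and second derivatives of the interior angles with respect to the end values;
- the derivatives of the interior angles with respect to $k$;
- the derivatives of $\log|\Delta_w|$ with respect to the end values.

For $q_0=u$ and $q_N=-v$, write $q_1=Q_w^+(u,v)$ and $q_{N-1}=Q_w^-(u,v)$. Cramer's rule gives

$$\partial_vQ_w^+=-\partial_uQ_w^-=-1/\Delta_w.\tag{3}$$

The function

$$\Lambda_w(u)=G(u)-Q_w^+(u,u)+Q_w^-(u,u)$$

satisfies $\Lambda_w''=-k\sin u+O(1)$. On $|u-\pi/2|\le1/2$ it has a unique maximum, at a point $a=\pi/2+O(1/k)$. We define $\mathcal K$ as the set of $k\ge k_*$ for which some word $w_0$ has $\Lambda_{w_0}(a)\in2\pi\mathbb Z$.

**Lemma 1.** *The set $\mathcal K$ is dense in $[k_*,\infty)$.*

The proof is in Appendix B. The empty word gives explicit members of $\mathcal K$, namely the large solutions of

$$\sqrt{k^2-16}+4\arccos(-4/k)\in2\pi\mathbb Z.$$

### The region

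Fix $k\in\mathcal K$ and its *sticky word* $w_0$, with block length $N$. Write

$$u=a+y\,\operatorname{sign}\Delta_{w_0},\qquad g(y)=\Lambda_{w_0}(a)-\Lambda_{w_0}(u).$$

Define $Y>0$ by $g(Y)=5$, and let $J$ be the interval of angles $u$ with $0\le y\le Y$. Then $Y=O(k^{-1/2})$, $g(0)=g'(0)=0$, and $k/2\le g''\le2k$ on $[0,Y]$.

Next choose distinct *exit words* $w_1,\dots,w_b$, with a common block length $N'$. Abbreviate $Q^\pm_{w_s}$ to $Q^\pm_s$. We require the following.

- They share their first, second and last symbols. The other symbols are $(0,c)$ with $|c|\le\sqrt k$.
- The words $w_1$ and $w_2$ differ in a single $c$, by one unit.
- $\Delta_{w_s}$ has the sign of $\Delta_{w_0}$.
- For $u\in J$, the *offsets* $o_s^+\equiv(Q_0^+-Q_s^+)(u,u)$ and $o_s^-\equiv(Q_s^--Q_0^-)(u,u)$, taken modulo $2\pi$, lie in $[1,2]$.

These requirements can be met. A first or last symbol can place the adjacent angle within $O(1/k)$ of any chosen point of $\bigcup H_i'$, a set whose gaps are shorter than $0.21$. The second symbol, $(0,0)$ or $(1,1)$, fixes the sign. We set $o_0^\pm=0$.

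The blocks of $w_s$ with $u,v\in J$ start in a quadrilateral $R_s$ of the torus. Let $R$ be the union of the sets $\pm T^nR_s$, for $0\le s\le b$ and $0\le n$ less than the block length. Let $\ell$ be the circle where $y=Y$.

Modulo $2\pi$, the intervals $J$ and $-J$ are disjoint from each other and from the $H_i$. So an orbit from $\ell$ stays in $R$ exactly when it is a succession of blocks, of types $s_0,s_1,\dots$, with alternating signs.

Block $j$ joins *sites* $j$ and $j+1$, and the angle at site $j$ is $(-1)^ju_j$. At that site, Eq. (2) reads

$$Q^+_{s_j}(u_j,u_{j+1})-Q^-_{s_{j-1}}(u_{j-1},u_j)\equiv G(u_j).$$

Put $\beta_s=1/|\Delta_{w_s}|$, as a function of the two end values of $y$. Then $0<\beta_s\le1$ and $|\partial_1\beta_s|+|\partial_2\beta_s|\le\beta_s$. By (3), the site equation becomes

$$\mathcal Dy_j:=\int_{y_j}^{y_{j+1}}\beta_{s_j}(y_j,t)\,dt+\int_{y_j}^{y_{j-1}}\beta_{s_{j-1}}(t,y_j)\,dt=g(y_j)-o_j(y_j),\tag{4}$$

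where $o_j=o^+_{s_j}+o^-_{s_{j-1}}$. The congruence is an equality because $|\mathcal Dy_j|\le2Y$ and $-4\le g-o_j\le5$. The solution $s\equiv0$, $y\equiv0$ is the parabolic periodic orbit.

### Coding

With $\kappa_j=\beta_{s_j}(y_j,y_{j+1})$, the linearization of (4) is

$$\kappa_j(\xi_{j+1}-\xi_j)-\kappa_{j-1}(\xi_j-\xi_{j-1})=V_j\xi_j.\tag{5}$$

Here $V_j$ equals $g'-o_j'$ minus the two integrals of (4) with $\beta$ replaced by $(\partial_1+\partial_2)\beta$. Call a site *marked* if it is an end of an exit block.

- At a marked site, $g(y_j)\ge1/2$. So $y_j\ge y_*$, where $g(y_*)=1/2$, and $V_j\asymp\sqrt k$.
- At an unmarked site, each integral in (4) is at least $-y_j$ and their sum is $g(y_j)$. Their moduli add up to at most $g+4y_j\le g'/2$. So $V_j\ge g'(y_j)/2\ge0$.

For given neighbors, the function $g-o_j-\mathcal Dy_j$ of $y_j$ is nonpositive at $0$ and positive at $Y$. At every root its derivative is $\kappa_{j-1}+\kappa_j+V_j>0$. Thus (4) is equivalent to $y_j=\Phi_j(y_{j-1},y_{j+1})$. The two partial derivatives of $\Phi_j$ are positive and their sum is at most $1$. At a marked site the sum is $O(k^{-1/2})$.

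This gives a comparison principle: a subsolution lies below a supersolution if it does so at both ends. To see it, apply $\Phi_j$ at the leftmost positive maximum of their difference. Together with monotone iteration, it shows that each string of $n$ block types has exactly one solution for given $y_0,y_n\in[0,Y]$.

Let $\mathsf M$ be the tridiagonal matrix with diagonal $\kappa_{j-1}+\kappa_j+V_j$ and off-diagonal entries $-\kappa_j$. The *transmission* of the string is

$$\tau=\kappa_0\frac{\partial y_1}{\partial y_n}=\kappa_{n-1}\frac{\partial y_{n-1}}{\partial y_0}=\frac{\prod_{j<n}\kappa_j}{\det\mathsf M}.\tag{6}$$

The points of $\ell$ that follow the string form an interval of length $\int_0^Y\tau\,dy_n$. Since $V_j\ge0$, we have $\tau\le1/n$. Hence $K$ is homeomorphic to $\{0,\dots,b\}^{\mathbb N}$.

To find the momentum, sum $k\sin q_n=q_{n+1}-2q_n+q_{n-1}+2\pi c_n$ over the bounded lifts used above. Up to the sign $(-1)^j$, the integers $c_n$ inside block $j$ depend only on $s_j$. At site $j$ the integer is a constant, plus a term depending on $s_j$, plus a term depending on $s_{j-1}$. Constant contributions cancel in pairs. Therefore

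$$p_n-p_0=2\pi\sum_j(-1)^jx_{s_j}+O(1),\qquad x_0=0,\quad x_1\ne x_2,\tag{7}$$

where the $x_s$ are integers and the sum runs over the blocks completed by time $n$.

A *run* is a string of sticky blocks. The next lemma, proved in Appendix A, measures the stickiness.

**Lemma 2.** *Fix $y_\circ\in(0,Y)$. For a run of length $n$, as functions of $(y_0,y_n)\in[y_\circ,Y]^2$:*

*(a) $\log(n^7\tau)$ is bounded in $C^1$ and converges uniformly as $n\to\infty$;*

*(b) $y_1$ and $y_{n-1}$ are bounded in $C^2$ and converge in $C^1$;*

*(c) $y_1=y_1^\infty(y_0)+O(n^{-6})$, where $y_1^\infty$ is 1-Lipschitz.*

## 3 Ergodicity and Mixing

### Ensembles with a density

We first explain why a fractal ensemble is needed. The argument is the classical one of Eagleson [17].

**Proposition 1.** *Let $k$ be arbitrary, and let the initial conditions have a density $\rho$. For no $a_n\to\infty$, $D>0$ and $\alpha\in(0,1)$ do the finite-dimensional laws of $(p_{\lfloor nt\rfloor}-p_0)/a_n$ converge to those of $\sqrt{2D}\,\mathcal B(\mathcal T(t))$.*

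*Proof.* Let $F_n$ be a fixed bounded Lipschitz function of finitely many of these variables. The kicks are bounded, so $F_n\circ T-F_n=O(1/a_n)$. A limit law is therefore unchanged if $\rho$ is replaced by $m^{-1}\sum_{j<m}\rho\circ T^{-j}$.

These averages converge in $L^1$ of the torus to an invariant density, which then gives the same limit. So the limit has stationary increments. But $\langle\mathcal T(t+1)-\mathcal T(t)\rangle\to0$ as $t\to\infty$, whereas $\mathcal T(1)>0$. ∎

### A Gibbs measure on the survivors

Group the blocks into *letters* $e=(n,s)$, each made of $n\ge0$ sticky blocks followed by one exit block of type $s$. Apart from a countable set, $K$ is the space of sequences $\omega=(e_1,e_2,\dots)$. We denote its shift by $\mathsf S$. A finite itinerary $A=(e_1,\dots,e_r)$ defines an interval $I_A\subset\ell$ and a cylinder $[A]=I_A\cap K$.

Site $0$ and the marked sites cut an orbit into *links*, each a run or one exit block. Let $z_0=Y,z_1,\dots$ be the values of $y$ at these sites, and let $\tau_i$ be the transmission of link $i$. Eliminating the unmarked sites from (5) leaves

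$$h_i\xi_i=\tau_i\xi_{i-1}+\tau_{i+1}\xi_{i+1},\qquad h_i=V+\sum_\pm\kappa_\pm\Big(1-\frac{\partial y_\pm}{\partial z_i}\Big).$$

Here $y_\pm$ are the values at the two neighboring sites, as functions of the ends of their links, and $\kappa_\pm$ belong to the two adjacent blocks. Gaussian elimination gives the transmission of a whole string:

$$\tau=\frac{\prod_{\text{links}}\tau_i}{\prod_{\text{inner marked sites}}P_i},\qquad P_1=h_1,\quad P_i=h_i-\frac{\tau_i^2}{P_{i-1}}\asymp\sqrt k.\tag{8}$$

The equations $z_i=\Phi(y_-,y_+)$ form a contraction in the supremum norm, with constant $O(k^{-1/2})$. The recursion for $P_i$ contracts as well. By Lemma 2, $h_i$ and $\log\tau_i$ are uniformly Lipschitz in the nearby values of $z$. So a change of the string, or of an end value, $m$ links away from link $i$ changes $\log(\tau_i/P_i)$ by $O(2^{-m})$.

Let $f_i(\omega)$ be the sum of $\log(\tau/P)$ over the one or two links of the $i$-th letter. Define

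$$\psi(\omega)=f_1(\omega)+\sum_{i\ge1}\big[f_{i+1}(\omega)-f_i(\mathsf S\omega)\big].$$

The $i$-th term is $O(2^{-i})$. Telescoping gives, for $\omega\in[A]$,

$$\log|I_A|=\sum_{i\le r}f_i(\omega)+O(1)=\sum_{i<r}\psi(\mathsf S^i\omega)+O(1).\tag{9}$$

The same locality shows that $\chi=\psi+7\log(n_1+1)$ is bounded and Hölder. By the convergence in Lemma 2, $\chi$ extends continuously to the compact space in which letters may have $n=\infty$. We also obtain

$$|I_{Ae}|\asymp|I_A|(n+1)^{-7},\qquad |I_{AA'}|\le C2^{-r'}|I_A|,\tag{10}$$

where $r'$ is the number of letters of $A'$.

Define the pressure by $\mathcal P(t)=\lim r^{-1}\log\sum|I_A|^t$, the sum being over itineraries of $r$ letters. Put $\bar\beta_s=\max\beta_s$. By (8) and Lemma 2(a),

$$C^{-t}\le \frac{e^{\mathcal P(t)}}{\sum_{s=1}^b\bar\beta_s^{\,t}\ \sum_{n\ge1}n^{-7t}}\le C^t\qquad(t>1/7),\tag{11}$$

where $C$ depends on $k$ and $w_0$ but **not on the exit words**. Thus $\mathcal P$ is convex and decreases strictly from $+\infty$ to $-\infty$ on $(1/7,\infty)$. Let $\delta>1/7$ be its zero.

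We use the following standard theorem [18, Ch. 2], [19]. Consider a countable Markov shift in which any two letters can be joined by a word from a fixed finite set of words of equal length. Let $\phi$ be a Hölder potential with $\sum_e\sup_{[e]}e^\phi<\infty$ and zero pressure. Then:

- On bounded Hölder functions, the transfer operator has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disc.
- The eigenfunction $h$ is bounded away from $0$ and $\infty$.
- With $m$ the eigenmeasure, $\mu=hm$ is an invariant, mixing probability. The mass of each cylinder is comparable to the exponential of the Birkhoff sum of $\phi$ on it.

For $\phi=\delta\psi$ this gives

$$\mu[A]\asymp|I_A|^\delta.\tag{12}$$

The function $h$ is the uniform limit of the iterates of $1$ under the transfer operator. So it too extends continuously to letters with $n=\infty$. Now

$$\mu\{e_1=(n,s)\}=(n+1)^{-7\delta}\int e^{\delta\chi(e\omega)}h(e\omega)\,dm(\omega),\qquad e=(n,s).$$

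The $i$-th letter lasts $t_i=n_iN+N'$ iterations. Bounded convergence therefore yields

$$\mu\{t_1>t\}\sim c_0\,t^{-(7\delta-1)},\qquad c_0>0.\tag{13}$$

### The uniform ensemble

**Proposition 2.** *We have $|K_\varepsilon|\asymp\varepsilon^{1-\delta}$, so $\delta$ is the box dimension of $K$. Every uniform ensemble $\nu$ satisfies $\nu\le C\mu$.*

*Proof.* **Long runs.** The points of $[A]$ whose next run is longer than $n$ lie in an interval of length $O(|I_A|n^{-6})$. Indeed, by Lemma 2(c), the value $z$ at the end of $A$ solves

$$z=\Phi\big(y_-(z),\,y_1^\infty(z)\big)+O(n^{-6}),$$

where $y_-(z)$ is determined by $A$. This is a contraction, so $z$ is fixed up to $O(n^{-6})$. The transmission of $A$ is comparable to $|I_A|$, which proves the claim. For empty $A$, use Lemma 2(c) directly. Points with an infinite run are limits of the others.

**Upper bound.** Assign to each point of $K$ its longest itinerary $A$ with $|I_A|\ge\varepsilon$. Put $n_A=(|I_A|/\varepsilon)^{1/7}$. Among the points assigned to $A$, those whose next run is at most $n_A$ lie in $O(n_A)$ intervals shorter than $\varepsilon$. The others lie in one interval of length $O(\varepsilon n_A)$. So $O(n_A)$ intervals of length $\varepsilon$ cover them all.

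Let $U$ be the cylinder of any finite string of block types. By (10), each point lies in a bounded number of cylinders $[A]$ with $|I_A|\in[\rho,2\rho)$. By (12), at most $C\mu(U)\rho^{-\delta}$ of these are contained in $U$. Only finitely many cylinders $[A]$ meet $U$ without being contained in it. Summing over $\rho=2^j\varepsilon$ and using $\delta>1/7$, we cover $U$ by at most

$$C\mu(U)\,\varepsilon^{-\delta}+O_U(\varepsilon^{-1/7})\tag{14}$$

intervals of length $\varepsilon$.

**Lower bound.** Stop each sequence at its first itinerary with $|I_A|<\varepsilon$. Suppose the preceding itinerary has length in $[2^j\varepsilon,2^{j+1}\varepsilon)$. By (10) and (12), the conditional probability that $|I_A|<\varepsilon/M$ is $O((2^jM)^{-(\delta-1/7)})$.

Summing over $j$, we see that for a large fixed $M$ the stopped intervals with $|I_A|\ge\varepsilon/M$ carry at least half of $\mu$. By (12), there are at least $c\varepsilon^{-\delta}$ of them. They are disjoint and lie in $K_\varepsilon$, so $|K_\varepsilon|\ge c\varepsilon^{1-\delta}$.

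Each $U$ is open and closed in $K$. The two bounds therefore give $\nu(U)\le C\mu(U)$, and these cylinders generate the Borel sets. ∎

## 4 Continuous Time Random Walk and Anomalous Diffusion

Let $\epsilon_i=\pm1$ be the sign of the $i$-th exit block, so that $\epsilon_{i+1}=(-1)^{n_{i+1}+1}\epsilon_i$. Put

$$X_i=\epsilon_ix_{s_i},\qquad Z_r=\sum_{i\le r}X_i,\qquad r(t)=\max\{r:\ t_1+\dots+t_r\le t\}.$$

Equation (7) becomes

$$p_n-p_0=2\pi Z_{r(n)}+O(1).\tag{15}$$

This is a walk with jumps $X_i$ and waiting times $t_i$. The steps are dependent, and we now show that the limit is nevertheless that of the CTRW.

Adjoin the sign to each letter. The enlarged shift satisfies the hypotheses of the theorem quoted in Sec. 3, because run lengths of both parities occur. Its Gibbs measure is $\mu$ times a fair sign. We still call it $\mu$, and $\nu$ has a bounded density with respect to it. Let $\mathcal L$ be its normalized transfer operator.

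By the symmetry $\epsilon\to-\epsilon$, the jump $X_1$ has mean zero. The spectral gap then writes it as a bounded reverse martingale difference plus a bounded Hölder coboundary [20]. Hence $Z_r$ satisfies the invariance principle, with some variance $\sigma^2$, and

$$\Big\langle\max_{r\le m}Z_r^4\Big\rangle_\mu\le Cm^2.\tag{16}$$

If $\sigma=0$, the sums $Z_r$ would be bounded along every sequence. Choose $s\in\{1,2\}$ with $x_s\neq0$ and repeat the letter $(1,s)$. Then the sign is constant and $|Z_r|=r|x_s|$. So $\sigma>0$.

### The case δ < 2/7

Now $\alpha=7\delta-1$ lies in $(0,1)$. By (13),

$$\langle1-e^{-\lambda t_1}\rangle_\mu\sim c_1\lambda^\alpha\quad(\lambda\downarrow0),\qquad c_1=c_0\Gamma(1-\alpha).$$

Following [21], define $\mathcal L_{\theta,\lambda}F=\mathcal L(e^{i\theta X_1-\lambda t_1}F)$. This family is analytic in $\theta$. Its multiplier depends only on the first letter, so the Gibbs property gives $\|\mathcal L_{\theta,\lambda}-\mathcal L_{\theta,0}\|=O(\lambda^\alpha)$.

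The leading eigenvalue of $\mathcal L_{\theta,0}$ is $1-\sigma^2\theta^2/2+o(\theta^2)$. First-order perturbation in $\lambda$ adds

$$-\langle1-e^{-\lambda t_1}\rangle_\mu+O(|\theta|\lambda^\alpha+\lambda^{2\alpha}).$$

So the leading eigenvalue of $\mathcal L_{\theta,\lambda}$ is

$$1-\tfrac12\sigma^2\theta^2-c_1\lambda^\alpha+o(\theta^2+\lambda^\alpha).$$

Its spectral projection tends to the projection on constants. For bounded Hölder $F$ and $v>0$ it follows that, in norm,

$$\mathcal L_{\theta m^{-1/2},\,\lambda m^{-1/\alpha}}^{\lfloor mv\rfloor}F\ \longrightarrow\ e^{-v(\sigma^2\theta^2/2+c_1\lambda^\alpha)}\int F\,d\mu.$$

Apply this to successive time intervals. For any Hölder initial density, the finite-dimensional laws of

$$\Big(m^{-1/2}Z_{\lfloor mv\rfloor},\ \ m^{-1/\alpha}\sum_{i\le mv}t_i\Big)$$

converge to those of $\sigma\mathcal B$ and an independent subordinator with exponent $c_1\lambda^\alpha$. Hölder densities are dense in $L^1(\mu)$, so the same holds for $\nu$.

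The first component is tight by the invariance principle and $\nu\le C\mu$. Take $m=n^\alpha$ and invert the second component. The finite-dimensional laws of $n^{-\alpha}r(nt)$ converge, jointly with the first component, to those of $\mathcal T(t)/c_1$. These processes are monotone and their limit is continuous, so the convergence is locally uniform. Composition and (15) prove statement 1, with

$$D=2\pi^2\sigma^2/c_1.$$

Given any preceding letters, the next one lasts longer than $n$ with $\mu$-probability at least $cn^{-\alpha}$, by (10) and (12). Hence $\mu\{r(n)\ge jn^\alpha\}\le Ce^{-cj}$. Splitting according to $j$ and using (16) and Hölder's inequality gives

$$\langle|Z_{r(n)}|^3\rangle_\nu\le Cn^{3\alpha/2}.$$

So the second moments converge. Since $\langle\mathcal T(1)\rangle=1/\Gamma(1+\alpha)$, statement 2 follows.

### The case δ > 2/7

Here $\langle t_1\rangle_\mu<\infty$, and $r(n)/n\to1/\langle t_1\rangle_\mu$ almost surely. The argument above with $\lambda=0$ gives a Brownian limit for $n^{-1/2}(p_{\lfloor nt\rfloor}-p_0)$. By (16) and $r(n)\le n$,

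$$\langle(p_n-p_0)^2\rangle\sim4\pi^2\sigma^2n/\langle t_1\rangle_\mu.$$

## 5 Diffusion modes: Ulam method

Take the momentum modulo $2\pi L$, divide this torus into $L$ bands of height $2\pi$, and place a copy of $\nu$ in each band. Let $S_{ij}(n)$ be the probability of passing from band $j$ to band $i$ in $n$ iterations.

The map commutes with $p\mapsto p+2\pi$, so $S(n)$ is circulant. Its eigenvectors are the discrete Fourier modes, at every lag. Its eigenvalues are

$$\lambda_l(n)=\big\langle e^{-il(p_n-p_0)/L}\big\rangle_\nu+O(|l|/L).$$

With $n=\lfloor tL^{2/\alpha}\rfloor$, statement 1 gives $\lambda_l(n)\to E_\alpha(-Dl^2t^\alpha)$. This is statement 3. It has the form postulated in Eq. (15) of [9], and it shows that all modes share one exponent.

It remains to tune the dimension. Fix $\delta_0\in(1/7,1/3)$ and let $N'$ be large. There are at least $k^{(N'-4)/2}$ candidate exit words, and each satisfies

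$$(2k)^{-N'}\le\bar\beta_s\le2^{-N'}.$$

So the sum of $\bar\beta_s^{\delta_0}$ over all candidates exceeds $1$. Starting from $w_1$ and $w_2$, add words until the sum first exceeds $1$. It is then at most $2$. Consequently

$$\sum_s\bar\beta_s^{\,t}\le2\cdot2^{-N'(t-\delta_0)}\quad(t>\delta_0),\qquad\sum_s\bar\beta_s^{\,t}\ge2^{N'(\delta_0-t)}\quad(t<\delta_0).$$

The constant in (11) does not depend on the exit words, so $\delta\to\delta_0$ as $N'\to\infty$. Choosing $7\delta_0-1\in\mathcal I$, or $\delta_0>2/7$, completes the proof of the Theorem. ∎

**Remark.** Every exponent is attained exactly if the ensemble may be weighted. For $1/7<t<2/7$, Eq. (13) and Sec. 4 apply to the Gibbs measure of $t\psi-\mathcal P(t)$, and give $\alpha=7t-1$. The value $1/4$ corresponds to $t=5/28$.

## 6 Conclusions

For a dense set of large kick strengths, stickiness at a parabolic orbit makes the Standard Map sub-diffusive on suitable chaotic saddles. The CTRW limit, the FDE and the Mittag-Leffler eigenvalues all follow from the map. The exponent is set by geometry through $\alpha=7\delta-1$, and normal diffusion returns above the dimension $2/7$.

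The scope differs from that of the experiment in [9]. Our regions are specially constructed, and the survivors have zero length. Our Ulam matrix is built from an ensemble on momentum bands, whereas theirs is built from one trajectory on a square grid. We do not derive their fitted value at $k=1.46$. At that parameter, Proposition 1 shows that the fit cannot reflect a CTRW scaling limit of the momentum for a square of initial conditions. Whether the Theorem extends to moderate $k$ remains open.

## Appendix A: Passage near the parabolic orbit

We prove Lemma 2. Only large $n$ needs an argument. Put

$$\beta_*=\beta_0(0,0),\qquad \gamma=\frac{g''(0)}{2\beta_*},\qquad d_j=1+\min(j,n-j).$$

Constants may depend on $k$, $w_0$ and $y_\circ$.

### The profile of a run

Let $W$ be the solution of $W''=W^2$ on $(0,1)$ that blows up at both ends. It is six times a Weierstrass function and is symmetric about $1/2$. It satisfies

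$$W=6t^{-2}+c_4t^4+O(t^{10}),\quad c_4>0,\qquad W'^2\le\tfrac23W^3,\qquad |W^{(i)}|\le C_iW^{1+i/2}.$$

In particular $W\ge6/\min(t,1-t)^2$. We claim that

$$\gamma y_j=n^{-2}W(j/n)\big(1+O(d_j^{-1/2})\big)\quad(0<j<n),\qquad y_j\asymp d_j^{-2}.\tag{17}$$

Let $\varphi(t)=\Delta^{-2}W((t-t_0)/\Delta)$, which has poles at $t_0$ and $t_0+\Delta$. Put $y_j^\pm=(\varphi\pm\varphi^{5/4})(j)/\gamma$. Where $\varphi$ is small, Taylor expansion gives

$$\frac\gamma{\beta_*}\mathcal Dy^\pm=\varphi^2\pm(\varphi^{5/4})''+O(\varphi^3),\qquad \frac\gamma{\beta_*}g(y^\pm)=\varphi^2\pm2\varphi^{9/4}+O(\varphi^{5/2}).$$

Also $0\le(\varphi^{5/4})''\le\frac{35}{24}\varphi^{9/4}$, and $35/24<2$. So there is $L_0$ such that $y^+$ is a supersolution and $y^-$ is a subsolution at distance at least $L_0$ from the poles.

For the lower bound, place the poles at $-L$ and $n+L$. If the constant $L$ is large, then $y^-\le y_\circ$ at both ends, so $y\ge y^-$.

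For the upper bound, first note that $y_j\to0$ uniformly as $d_j\to\infty$. Otherwise, limits of translates would give a bi-infinite run attaining a positive maximum. At that site $\mathcal Dy_j\le0<g(y_j)$, which contradicts (4).

We may thus choose $L\ge L_0$ with $\gamma y_j\le6/L_0^2$ for $L\le j\le n-L$. Place the poles at $L-L_0$ and $n-L+L_0$. Comparison gives $y\le y^+$ on $[L,n-L]$.

For large $d_j$, moving the poles by a bounded amount changes $\varphi(j)$ by a factor $1+O(1/d_j)$. This proves (17). It follows that

$$\kappa_j=\beta_*+O(d_j^{-2}),\qquad V_j=2\beta_*n^{-2}W(j/n)+O(d_j^{-5/2}),\qquad V_j\asymp d_j^{-2}.\tag{18}$$

### Derivatives

By (18), $V_j\ge10\beta_*j^{-2}$ for all large $j<n$. Since $\frac52\cdot\frac72<10$, the sequence $j^{-5/2}$ is a supersolution of (5) for large $j$. The variation of $\kappa_j$ contributes only $O(1/j)\,V_jj^{-5/2}$. The maximum principle gives

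$$0\le\partial y_j/\partial y_0\le C(1+j)^{-5/2},$$

and the symmetric bound holds for $\partial y_j/\partial y_n$.

For any positive $\kappa_j$ and nonnegative $V_j$, differentiating (6) gives

$$d\log\tau=-\sum_j\mathsf M^{-1}_{jj}\,dV_j+\sum_j\vartheta_j\,d\log\kappa_j.\tag{19}$$

Here $\vartheta_j=1-\kappa_j\langle v_j,\mathsf M^{-1}v_j\rangle$, and $v_j$ is the difference of the unit vectors at sites $j+1$ and $j$, with the end vectors set to zero. We have $\vartheta_j\in[0,1]$. Comparison with $V=0$ gives $0\le\mathsf M_{jj}^{-1}\le Cd_j$.

Since $\sum_j d_j(1+j)^{-5/2}$ is bounded, $\log\tau$ has bounded derivatives in $y_0$, and likewise in $y_n$.

The second derivatives of $y$ solve (5) with zero end values and a source $O(d_j^{-5})$. As $\mathsf M^{-1}_{1j}$ and $\mathsf M^{-1}_{n-1,j}$ are bounded, $y_1$ and $y_{n-1}$ are bounded in $C^2$.

A longer run, restricted to $[0,n]$, is a run with another end value, and $\partial y_j/\partial y_n\le Cj/n$ because $V\ge0$. So $y_j$ converges uniformly at each fixed distance from either end. With the $C^2$ bound, this proves (b).

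### Transmission

The function $\xi=2W+tW'$ solves $\xi''=2W\xi$. It behaves like $6c_4t^4$ at $0$ and like $12(1-t)^{-3}$ at $1$. It is therefore positive and convex. Put

$$\tilde\xi_j=\xi\Big(\frac j{n+1}\Big),\qquad \tilde V_j=\beta_*\frac{\tilde\xi_{j+1}-2\tilde\xi_j+\tilde\xi_{j-1}}{\tilde\xi_j}\ge0.$$

Equation (5) with coefficients $(\beta_*,\tilde V_j)$ has transmission

$$\tilde\tau=\beta_*\tilde\xi_1/\tilde\xi_n\sim\tfrac12\beta_*c_4\,n^{-7}.$$

Taylor's formula gives $\tilde V_j=2\beta_*n^{-2}W(j/n)+O(d_j^{-3})$.

Interpolate linearly between $(\beta_*,\tilde V_j)$ and $(\kappa_j,V_j)$, and integrate (19). By (18), this expresses $\log(\tau/\tilde\tau)$ as a sum of terms of size $O(d_j^{-3/2})$.

At a fixed distance from either end, all coefficients converge as $n\to\infty$. So do the entries of $\mathsf M^{-1}$, because imposing a zero at distance $m$ from that end changes them by $O(1/m)$. Dominated convergence shows that $n^7\tau$ has a finite positive limit. The derivative bound makes the convergence uniform, which proves (a).

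Finally, a run of length $n+1$ restricted to $[0,n]$ has its right end value bounded below by a positive constant. Applying (a) with this smaller $y_\circ$, we see that $y_1$ changes by $O(n^{-7})$ when $y_n$ varies or when $n$ increases by one. Summing over $n$ proves (c). ∎

## Appendix B: Density of the parameters

We prove Lemma 1. Fix a large $k$. For a word $w$, let $q_w(u,z)$ be the angle $q_1$ of its block with end values $u$ and $z$. Put $\lambda_w=|\partial_zq_w(\pi/2,0)|$. For two words define

$$\Theta(z,z')=\max_{|u-\pi/2|\le1/2}\big[G(u)-q_w(u,z)-q_{w'}(u,z')\big],\qquad z,z'\in[-6,6].$$

The bracket has second derivative at most $-k/2$ in $u$ and an interior maximum. So the partial derivatives of $\Theta$ have constant signs. Their moduli are $\lambda_w(1+O(1/k))$ and $\lambda_{w'}(1+O(1/k))$.

Write $H'=\bigcup_iH_i'$. Call the pair $(w,w')$ *good* if

- $\Theta(z,z')\in2\pi\mathbb Z$ for some $z,z'\in H'$, and
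- the ratio of the larger of $\lambda_w,\lambda_{w'}$ to the smaller is at most $1.01k$.

The pair of empty words is good. Indeed, for it $\Theta=\text{const}-z-z'$, and $H'$ covers more than half of the circle.

We show that in a good pair with $\lambda_w\ge\lambda_{w'}$, the word $w$ can be extended so that the pair stays good.

Let $u_0$ be the maximizer, let $z\in H_i'$, and let $q_-$ be the angle preceding $z$ in the block. Choose $c$ so that

$$\hat z=G(z)-q_--2\pi c\in[-\pi,\pi].$$

Since $z\in H_i'$, the pair $(i,c)$ is a symbol, and it remains one when $k$ changes by at most $1$. Append it to $w$ to obtain $\hat w$. From $k/10-2\le|G'(z)|\le k+2$ we get

$$0.099k\le\lambda_w/\lambda_{\hat w}\le1.01k.$$

The ratio condition is therefore preserved, and $\lambda_{w'}/\lambda_{\hat w}>0.098$.

Next,

$$q_{\hat w}(u,\hat z)-q_w(u,z)=O(\lambda_w\lambda_{\hat w})\,|u-u_0|.$$

By concavity, the new maximum $\hat\Theta(\hat z,z')$ differs from $\Theta(z,z')$ by $O(\lambda_{\hat w}^2/k)$. Moving $\hat z$ by $O(1/k)$ puts $\hat\Theta$ back in $2\pi\mathbb Z$.

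Follow this level curve while $z'$ runs over its arc of $H'$, which is longer than $2.9$. The variable $\hat z$ moves at speed at least $0.09$. It either sweeps an interval longer than $0.26$ inside $[-4,4]$, or reaches an end of $[-4,4]$. The gaps of $H'$ are shorter than $0.21$, so in both cases $\hat z$ meets $H'$. The new pair is good.

Repeating this step gives good pairs with $\lambda_w,\lambda_{w'}\to0$. Let $w_0$ be $w$ followed by the reverse of $w'$, with each symbol $(i,c)$ of $w'$ replaced by $(-i,-c)$. Since $G$ is odd,

$$\max\Lambda_{w_0}=\Theta(z,z')+O(\lambda_w+\lambda_{w'}).$$

This is arbitrarily close to $2\pi\mathbb Z$. Moreover $\partial_k\max\Lambda_{w_0}=1+O(1/k)$, uniformly in the word. An arbitrarily small change of $k$ therefore puts $\max\Lambda_{w_0}$ in $2\pi\mathbb Z$. ∎
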